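\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\poi}{\operatorname{Poi}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\unif}{\mathrm{Unif}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\boxedtext}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}#1\end{minipage}}\par\medskip}

\title{A Short Proof of the Price of Tolerance\\ in Distribution Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
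\maketitle

\begin{abstract}
Consider the task of deciding from samples whether two distributions over $\{1,\dots,n\}$ are $\ve_1$-close or $\ve_2$-far in $\ell_1$ distance. Canonne, Jain, Kamath, and Li determined its sample complexity up to a factor $\log n$, both when one distribution is known and when neither is. With $\rho=\ve_1/\ve_2^2$, tolerance adds between
\[
\frac{n}{\log n}\max\{\rho,\rho^2\}\qquad\text{and}\qquad n\max\{\rho,\rho^2\}
\]
samples to the cost of non-tolerant testing, up to constants. We give short, elementary proofs of both bounds. For the upper bound, we show that an existing unweighted $\ell_1$ statistic already has the required tolerance. For the lower bound, we read the hard instances off a single Lagrange interpolation formula, with no use of duality or of inequalities from approximation theory. Each argument treats all sample sizes at once.
\end{abstract}

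\section{Introduction}

How much harder does it become to test whether two distributions agree, if they are only required to agree approximately? This is a question of \emph{tolerant} testing~\cite{PRR06}, and it has two standard versions. In both, $p$ and $q$ are distributions over $[n]=\{1,\dots,n\}$, and $0\le\ve_1<\ve_2\le1$.

\boxedtext{\emph{Tolerant Identity Testing}: The tester knows $q$ and draws samples from $p$. With probability at least $4/5$, it must answer ``close'' if $\norm{p-q}_1\le\ve_1$, and ``far'' if $\norm{p-q}_1\ge\ve_2$.}

\boxedtext{\emph{Tolerant Equivalence Testing}: The requirement is the same, but the tester knows neither distribution and draws samples from both.}

For constant $\ve_2$, identity testing takes $\Theta(\sqrt n)$ samples when $\ve_1=0$~\cite{Pan08} and $\Theta(n/\log n)$ samples when $\ve_1=\ve_2/2$~\cite{VV11}. Canonne, Jain, Kamath, and Li~\cite{CJKL22} found the tradeoff that connects these two cases. The purpose of this paper is to give a much simpler proof of their result.

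\subsection{Results and Techniques}

Throughout, $n\ge2$ and $\rho:=\ve_1/\ve_2^2$. We reprove the two main theorems of~\cite{CJKL22}. In both, $c>0$ is an absolute constant.

\begin{theorem}[Identity testing]\label{th:identity}
Tolerant identity testing requires
\[
\Omega\Big(\frac{\sqrt n}{\ve_2^2}+\frac{n}{\log n}\max\{\rho,\rho^2\}\Big)
\]
samples, even when $q$ is uniform. If $\ve_1\le c\ve_2$, then for every $q$ it can be solved with
\[
O\Big(\frac{\sqrt n}{\ve_2^2}+n\max\{\rho,\rho^2\}\Big)
\]
samples.
\end{theorem}

\begin{theorem}[Equivalence testing]\label{th:equivalence}
The same two bounds hold for tolerant equivalence testing, with $\sqrt n/\ve_2^2$ replaced by $\max\{\sqrt n/\ve_2^2,\ n^{2/3}/\ve_2^{4/3}\}$.
\end{theorem}

The hypothesis $\ve_1\le c\ve_2$ is the one in the formal statements of~\cite{CJKL22}, and any fixed $c<1$ will do (Remark~\ref{rem:gap}). As in that paper, the tester is efficient, and $\ve_1$ enters only through the number of samples. Our lower bound holds for all $\ve_2\le1$, whereas the formal statement there takes $\ve_2$ below a small constant. The only results on testing that we import are the classical lower bounds for $\ve_1=0$ (Fact~\ref{fact:nontolerant}), which~\cite{CJKL22} imports too. We do not close the $\log n$ gap, and we do not revisit the reductions by which~\cite{CJKL22} deduces instance-optimal bounds from these theorems.

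\paragraph{Overview of the techniques.}
The tester of~\cite{CJKL22} uses a weighted $\ell_2$ statistic. The weights are needed to keep a few large discrepancies $|p_i-q_i|$ from dominating. They have to be estimated from additional samples, and the analysis requires tail bounds for these estimates, separately for sample sizes above and below $n$. We use instead the unweighted $\ell_1$ statistic that Diakonikolas, Gouleakis, Kane, Peebles, and Price~\cite{DGKPP21} introduced for non-tolerant testing. With $m$ samples its mean is at most $2m\norm{p-q}_1$, and this is all that tolerance requires. Both this bound and the lower bound on the mean follow from one identity, which writes the mean as a sum of squares.

For the lower bound, as in~\cite{CJKL22}, we perturb the uniform distribution by independent copies of one of two random variables $U,U'$ with about $\log n$ matching moments. We need $\E|U|\lesssim\ve_1$ and $\E|U'|\gtrsim\ve_2$. In~\cite{CJKL22}, such a pair is shown to exist by transforming an infinite linear program, proving strong duality, and bounding the dual through the Markov and Bernstein inequalities. We construct the pair directly. Express the value of a polynomial at $0$ by interpolation from two \emph{inner} nodes, at distance about $\ve_2$ from $0$, and about $\log n$ \emph{outer} Chebyshev nodes, at distance at least $h$. The positive weights define $U'$, and the negative weights together with the point $0$ define $U$. Then $|U'|\gtrsim\ve_2$ holds automatically, and a short estimate gives $\E|U|\lesssim\ve_2^2/h$. So we take $h\approx\ve_2^2/\ve_1=1/\rho$, which explains why this ratio governs the problem.

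\subsection{Related Work}

The lower bound on the mean of our statistic is, up to constants, due to~\cite{DGKPP21}. Canonne and Sun~\cite{CS22} reproved it using characteristic functions and three cases. Our proof starts from the classical identity between the energy distance and the Cram\'er distance (see~\cite{SR13}) and needs no cases. That symbols seen only once contribute nothing to the statistic is also used in~\cite{DGKLY25}. Gerber, Han, and Polyanskiy~\cite{GHP23} study related non-tolerant testers based on empirical separating sets. In the Gaussian sequence model, the tolerance of an $\ell_1$ statistic was shown by Ingster~\cite{Ing00}, and its advantage over the $\chi^2$ statistic by Kania, Manole, Wasserman, and Balakrishnan~\cite{KMWB25}.

The moment matching framework follows Wu and Yang~\cite{WY16} and Jiao, Han, and Weissman~\cite{JHW18}. Explicit moment-matching pairs also have precedents, for instance in~\cite{Ing00} and, through Lagrange interpolation, in~\cite{Wan26}. The closest to ours is the construction of Canonne, Diakonikolas, Kane, and Liu~\cite{CDKL22} for testing histograms, which is supported on three special points together with the roots of a Chebyshev polynomial. We use the same kind of support. What we add is to center it at an adjustable extremum of the Chebyshev polynomial, with one estimate (Lemma~\ref{lem:nodes}) that holds for every choice. This yields the whole tradeoff $\max\{\rho,\rho^2\}$ from a single construction.

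\subsection{Preliminaries}

We write $\unif_n$ for the uniform distribution on $[n]$, and $\TV$ for half the $\ell_1$ distance. We use Poissonization in both directions. If $\poi(m)$ samples are drawn from $p$, the counts of the symbols are independent with laws $\poi(mp_i)$. Conversely, given independent counts with laws $\poi(\lambda_i)$, list the symbols with these multiplicities in random order. Conditionally on its length, the list is an i.i.d.\ sample from the distribution proportional to $(\lambda_i)_i$.

\begin{fact}[\cite{Pan08,CDVV14}]\label{fact:nontolerant}
For $\ve_1=0$ and $0<\ve_2\le1$, testing identity to $\unif_n$ requires $\Omega(\sqrt n/\ve_2^2)$ samples, and testing equivalence requires $\Omega(\max\{\sqrt n/\ve_2^2,\,n^{2/3}/\ve_2^{4/3}\})$ samples.
\end{fact}

\section{An Algorithm for Tolerant Testing}

One algorithm serves for both problems. When $q$ is known, the tester generates the samples from $q$ itself.

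\boxedtext{\textbf{Algorithm 1.} Draw two batches from $p$ and two from $q$, independently, each of $\poi(m)$ samples. Let $X_i,X_i'$ be the counts of symbol $i$ in the batches from $p$, and $Y_i,Y_i'$ its counts in those from $q$. Compute
\[
Z:=\sum_{i=1}^n\big(|X_i-Y_i|+|X_i'-Y_i'|-|X_i-X_i'|-|Y_i-Y_i'|\big).
\]
Answer ``far'' if $Z\ge\tau$ and ``close'' otherwise, where
\[
\tau:=\frac1{24}\min\Big\{\frac{m^2\ve_2^2}{n},\ \frac{m^{3/2}\ve_2^2}{\sqrt n},\ m\ve_2\Big\}.
\]}

\begin{theorem}\label{th:ub}
There are absolute constants $c,C>0$ such that, if $\ve_1\le c\ve_2$, Algorithm~1 errs with probability at most $1/10$ under either of the following conditions:
\begin{enumerate}
\item[(a)] $m\ge C\big(n\rho+n\rho^2+\sqrt n/\ve_2^2+n^{2/3}/\ve_2^{4/3}\big)$;
\item[(b)] $m\ge C\big(n\rho+n\rho^2+\sqrt n/\ve_2^2\big)$ and $\norm q_2^2\le2/n$.
\end{enumerate}
\end{theorem}

By Markov's inequality, stopping after $40m$ samples adds at most $1/10$ to the error. So (a) gives the upper bound of Theorem~\ref{th:equivalence}. For Theorem~\ref{th:identity}, first apply the splitting operation of Diakonikolas and Kane~\cite{DK16}: replace symbol $i$ by $1+\lfloor nq_i\rfloor$ copies, and send each sample of $i$ to a uniformly random copy. This preserves $\norm{p-q}_1$. The new domain has size $n'\le2n$, and each new symbol has $q$-mass at most $1/n\le2/n'$. Hence $\norm q_2^2\le 2/n'$, and (b) applies.

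\begin{remark}\label{rem:gap}
Suppose that $c\ve_2\le\ve_1\le(1-\gamma)\ve_2$ for a fixed $\gamma>0$. Then $n\rho^2\ge c^2n/\ve_2^2$. The empirical distribution of $m$ samples has expected $\ell_1$ error at most $\sqrt{n/m}$, so $O(n\rho^2/\gamma^2)$ samples suffice to estimate $\norm{p-q}_1$ within $\gamma\ve_2/3$. The upper bounds thus extend to this range. Some gap is necessary, since the sample complexity tends to infinity as $\ve_1\to\ve_2$.
\end{remark}

\subsection{Analysis of Algorithm 1}

The analysis rests on the following lemma about a single term of $Z$, which we prove in Section~\ref{sec:symbol}.

\begin{lemma}\label{lem:symbol}
Let $X,X'\sim\poi(\lambda)$ and $Y,Y'\sim\poi(\mu)$ be independent. Put $\delta=|\lambda-\mu|$, $s=\lambda+\mu$, and $W=|X-Y|+|X'-Y'|-|X-X'|-|Y-Y'|$. Then
\[
\frac{\delta^2}{3(1+\sqrt s+\delta)}\le\E W\le2\delta
\qquad\text{and}\qquad
\Var W\le300\big(\min\{\mu,\mu^2\}+\E W\big).
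\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:ub}]
Let $\ve=\norm{p-q}_1$, and sum the lemma over the independent terms of $Z$, with $\lambda=mp_i$ and $\mu=mq_i$. We have $\sum_i\delta_i=m\ve$ and $\sum_i\sqrt{s_i}\le\sqrt{2mn}$. The Cauchy--Schwarz inequality, in the form $\sum_i\delta_i^2/b_i\ge(\sum_i\delta_i)^2/\sum_ib_i$, gives
\[
\frac{m^2\ve^2}{3(n+\sqrt{2mn}+m\ve)}\le\E Z\le2m\ve .
\]
Also $\Var Z\le300(v^2+\E Z)$, where $v:=\min\{\sqrt m,\,m\norm q_2\}$. We claim that the test succeeds once
\begin{equation}\label{eq:suffices}
\tau\ge10^5\max\{m\ve_1,\,v,\,1\}.
\end{equation}
Indeed, $\E Z\ge2\tau$ if $\ve\ge\ve_2$, and $\E Z\le\tau/2$ if $\ve\le\ve_1$. In both cases an error requires $|Z-\E Z|\ge D/2$, where $D=\max\{\E Z,\tau\}$. By Chebyshev's inequality, this has probability at most $1200(v^2+D)/D^2\le1200(v^2/\tau^2+1/\tau)<1/10$.

It remains to check~\eqref{eq:suffices}. Write $x\gg y$ when $x/y$ exceeds a sufficiently large absolute constant. The table shows when each of the three terms in $\tau$ is $\gg m\ve_1$, and when it is $\gg\sqrt m$.
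\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
 & m^2\ve_2^2/n & m^{3/2}\ve_2^2/\sqrt n & m\ve_2\\ \hline
\gg m\ve_1 & m\gg n\rho & m\gg n\rho^2 & \ve_2\gg\ve_1\\
\gg\sqrt m & m\gg n^{2/3}/\ve_2^{4/3} & m\gg\sqrt n/\ve_2^2 & m\gg1/\ve_2^2
\end{array}
\]
Since $\max\{v,1\}\le\sqrt m$, this proves (a). Under (b), only the bottom left entry may fail. But then $m^2\ve_2^2/n\gg m/\sqrt n$ and $\max\{v,1\}\le\sqrt2\,m/\sqrt n$, so~\eqref{eq:suffices} still holds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:symbol}}\label{sec:symbol}

\paragraph{The mean.}
Let $F_k=\Pr[X>k]$ and $G_k=\Pr[Y>k]$. For nonnegative integers $x,y$ we have $|x-y|=\sum_{k\ge0}(\mathbf 1_{x>k}-\mathbf 1_{y>k})^2$. Hence $\E|X-Y|=\sum_k(F_k+G_k-2F_kG_k)$, and similarly for the other three terms of $W$. Adding them up,
\[
\E W=2\sum_{k\ge0}(F_k-G_k)^2 .
\]
Since $\frac{d}{dt}\Pr[\poi(t)>k]=\Pr[\poi(t)=k]$, we have
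\[
|F_k-G_k|=\delta\Pr[K=k],\qquad\text{where $K\sim\poi(\Lambda)$ and $\Lambda$ is uniform between $\lambda$ and $\mu$.}
\]
This gives the upper bound $\E W\le2\sum_k|F_k-G_k|=2\delta$. For the lower bound, note that $K$ has variance $\sigma^2=\E\Lambda+\Var\Lambda=s/2+\delta^2/12$. By Chebyshev's inequality, it puts mass at least $3/4$ on a set of at most $4\sigma+1\le3(1+\sqrt s+\delta)$ integers. By Cauchy--Schwarz,
\[
\E W=2\delta^2\sum_k\Pr[K=k]^2\ge\frac{2\delta^2(3/4)^2}{3(1+\sqrt s+\delta)}\ge\frac{\delta^2}{3(1+\sqrt s+\delta)} .
\]

\paragraph{The variance.}
Write $W=A-B$, where $A=|X-Y|+|X'-Y'|$ and $B=|X-X'|+|Y-Y'|$. Taking an absolute value does not increase variance, so $\Var A\le2s$ and $\Var B\le2s$. Thus $\Var W\le8s$. Next, let $N=X+X'+Y+Y'\sim\poi(2s)$. We always have $|W|\le N$, and $W=0$ if $N\le1$. Therefore $\E W^2\le2\E[N(N-1)]=8s^2$, and altogether
\[
\Var W\le8\min\{s,s^2\}.
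\]
If $\lambda\le3\mu$, this is at most $128\min\{\mu,\mu^2\}$. Otherwise $s/2\le\delta\le s$, so the bound on the mean gives $\E W\ge\min\{s,s^2\}/36$, and $\Var W\le288\,\E W$. \qed

\section{Lower Bounds for Tolerant Testing}

Both lower bounds come from the case of the uniform distribution.

\begin{theorem}\label{th:lb}
There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $0<\ve_1<\ve_2\le1$, tolerant identity testing with $q=\unif_n$ requires $\Omega\big(\frac n{\log n}\max\{\rho,\rho^2\}\big)$ samples.
\end{theorem}

Together with Fact~\ref{fact:nontolerant}, this yields the lower bounds of Theorems~\ref{th:identity} and~\ref{th:equivalence}, because a tolerant tester is also a non-tolerant one and an equivalence tester is also an identity tester. For $n<n_0$ the Fact alone suffices, since $\max\{\rho,\rho^2\}\le1/\ve_2^2$.

\subsection{Moment matching}

For a finitely supported random variable $U\ge-1$ and $\kappa>0$, let $\Pi_\kappa(U)$ be the law of a count obtained by drawing $U$ and then drawing from $\poi(\kappa(1+U))$. Such mixtures are close when the moments match. The next lemma is a version of bounds in~\cite{WY16,JHW18}, and we include a proof.

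\begin{lemma}\label{lem:mm}
Let $L\ge1$ be an integer. Suppose that $U,U'\ge-3/4$, that $|U|,|U'|\le R$, and that $\E U^j=\E U'^j$ for all $j<L$. Then
\[
\TV\big(\Pi_\kappa(U),\Pi_\kappa(U')\big)\le\Big(\frac{2e\kappa R}{\max\{L,\sqrt{\kappa L}\}}\Big)^L .
\]
\end{lemma}

\begin{proof}
Regard the mass function $\pi_t$ of $\poi(t)$ as a sequence, and let $\Delta=(-1,1,0,0,\dots)$. Then $\partial_t\pi_t=\Delta*\pi_t$, and the $j$th entry of this sequence is $\pi_t(j)(j-t)/t$. These two expressions show that $\norm{\Delta*\pi_t}_1\le\min\{2,1/\sqrt t\}$. Since $\partial_t^L\pi_t=\Delta^{*L}*\pi_t=(\Delta*\pi_{t/L})^{*L}$, for all $t\ge\kappa/4$ we get
\[
\norm{\partial_t^L\pi_t}_1\le\min\big\{2,\sqrt{L/t}\big\}^L\le\Big(\frac{2L}{\max\{L,\sqrt{\kappa L}\}}\Big)^L .
\]
Now expand $\pi_{\kappa(1+U)}$ and $\pi_{\kappa(1+U')}$ around $t=\kappa$ to order $L-1$. The two Taylor polynomials have the same expectation. Each integral remainder has $\ell_1$ norm at most $(\kappa R)^L/L!\le(e\kappa R/L)^L$ times the bound just displayed.
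\end{proof}

The following proposition, proved in Section~\ref{sec:pair}, supplies the pair to which we apply the lemma. For $h>0$ and an integer $L\ge1$, put
\begin{equation}\label{eq:R}
g:=\min\{h,h^2\},\qquad R:=40\max\{\sqrt g\,L,\ gL^2\}.
\end{equation}

\begin{proposition}\label{prop:pair}
If $0<\ve\le1$ and $h\ge6\ve$, there are finitely supported random variables $U,U'\ge-3/4$ with $|U|,|U'|\le R$ such that
\begin{enumerate}
\item[(i)] $\E U^j=\E U'^j$ for all $j\le L+1$;
\item[(ii)] $\E|U|\le23\ve^2/h$;
\item[(iii)] $U'$ takes no value in the open interval $(-\frac34\ve,\,3\ve)$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{th:lb}}

Take $U,U'$ from Proposition~\ref{prop:pair}, with $\ve=\ve_2$, $L=\lceil\ln4n\rceil$, and $h=10^5/\rho\ge10^5\ve_2$. Then $\E|U|\le\ve_1/1000$. Let $V_1,\dots,V_n$ be independent copies of $U$, or else of $U'$, and let $\bar V$ be their average. Define a distribution $p$ by $p_i=\frac{1+V_i}{n(1+\bar V)}$, so that
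\[
\norm{p-\unif_n}_1=\frac{\frac1n\sum_i|V_i-\bar V|}{1+\bar V}.
\]

\paragraph{Copies of $U$ give a close distribution.}
By Markov's inequality, $\frac1n\sum_i|V_i|\le\ve_1/4$ with probability at least $0.99$. In that event $|\bar V|\le\ve_1/4$, and $\norm{p-\unif_n}_1\le(\ve_1/2)/(3/4)<\ve_1$.

\paragraph{Copies of $U'$ give a far distribution.}
Since $R\le40hL^2$, properties (i) and (ii) give $|\E U'|\le\ve_2/1000$ and $\E U'^2=\E U^2\le R\,\E|U|\le(31\ve_2L)^2$. For $n\ge n_0$, therefore,
\[
\E|\bar V|\le\ve_2/1000+31\ve_2L/\sqrt n\le\ve_2/500,
\]
and $|\bar V|\le\ve_2/20$ with probability at least $0.96$. The line $\frac65\ve_2+\frac35x$ meets $|x|$ at the two endpoints of the interval in (iii), and lies below $|x|$ outside it. Hence $\frac1n\sum_i|V_i|\ge\frac65\ve_2+\frac35\bar V$, and in the event above
\[
\norm{p-\unif_n}_1\ge\frac{\frac65\ve_2-\frac85|\bar V|}{1+\bar V}\ge\frac{1.12\,\ve_2}{1.05}>\ve_2 .
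\]

\paragraph{Telling them apart takes many samples.}
Suppose that a tester uses $m\ge1$ samples, and let $\kappa=400m/n$. Given the $V_i$, draw independent counts with laws $\poi(\kappa(1+V_i))$. Their total is Poisson with mean at least $100m$, so by Chebyshev's inequality it is at least $m$ with probability at least $0.98$. When it is, the counts provide $m$ independent samples from $p$, on which we run the tester. This distinguishes $\Pi_\kappa(U)^{\otimes n}$ from $\Pi_\kappa(U')^{\otimes n}$ with error at most $0.2+0.04+0.02$ under each. By subadditivity of $\TV$,
\[
\TV\big(\Pi_\kappa(U),\Pi_\kappa(U')\big)\ge0.48/n>e^{-L}.
\]
Lemma~\ref{lem:mm} now forces $2e^2\kappa R>\max\{L,\sqrt{\kappa L}\}$. On the other hand, with $t=\kappa Lg$, definition~\eqref{eq:R} reads $\kappa R=40\max\{\sqrt t\,\sqrt{\kappa L},\ tL\}$. It follows that $\max\{\sqrt t,t\}>1/(80e^2)$, so $t=\Omega(1)$. Since $1/g\ge10^{-10}\max\{\rho,\rho^2\}$, we conclude that
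\[
m=\frac{nt}{400Lg}=\Omega\Big(\frac n{\log n}\max\{\rho,\rho^2\}\Big).\tag*{\qed}
\]

\subsection{Proof of Proposition~\ref{prop:pair}}\label{sec:pair}

Let $S$ be a finite set of nonzero reals. The Lagrange interpolation formula at the point $0$ states that, for every polynomial $P$ of degree less than $|S|$,
\begin{equation}\label{eq:lagrange}
P(0)=\sum_{y\in S}w_S(y)P(y),\qquad\text{where}\quad w_S(y):=\prod_{z\in S\setminus\{y\}}\frac z{z-y}.
\end{equation}
The outer nodes come from the next lemma, which we prove in Section~\ref{sec:nodes}.

\begin{lemma}\label{lem:nodes}
Let $h>0$ and $L\ge1$, and define $R$ by~\eqref{eq:R}. There is a set $Q$ of $L$ reals such that $x\ge-1/2$ and $h\le|x|\le R$ for all $x\in Q$, and
\[
\sum_{x\in Q}\frac{|w_Q(x)|}{|x|}\le\frac5h .
\]
\end{lemma}

Put $a=\frac34\ve$ and $b=3\ve$, and let $S=Q\cup\{-a,b\}$. Every $x\in Q$ has $|x|\ge h\ge2b$. So all points of $S$ are at least $-3/4$ and have absolute value at most $R$. Move the negative terms of~\eqref{eq:lagrange} to the left:
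\[
P(0)+\sum_{y:\,w_S(y)<0}|w_S(y)|\,P(y)=\sum_{y:\,w_S(y)>0}w_S(y)\,P(y)\qquad(\deg P\le L+1).
\]
Taking $P=1$ shows that the two sides have the same total weight, which is at least $1$. After dividing by this weight, the left side is $\E P(U)$ and the right side is $\E P(U')$ for two random variables $U,U'$. They satisfy (i) by construction, and (iii) holds because $U'\in S$.

For (ii), note that $w_S(-a)$ and $w_S(b)$ are positive: no node lies between $0$ and either point, so every factor in~\eqref{eq:lagrange} is positive. Thus $U$ is supported on $Q\cup\{0\}$. For $x\in Q$, one of $|x+a|$ and $|x-b|$ is at least $|x|$, and the other is at least $|x|/2$. Therefore
\[
\E|U|\le\sum_{x\in Q}|x|\,|w_S(x)|
=\sum_{x\in Q}\frac{ab\,|x|\,|w_Q(x)|}{|x+a|\,|x-b|}
\le2ab\sum_{x\in Q}\frac{|w_Q(x)|}{|x|}\le\frac{23\ve^2}h .\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:nodes}}\label{sec:nodes}

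We take the zeros of the Chebyshev polynomial $T_L(\cos\phi)=\cos L\phi$, measured from its $k$th extremum and rescaled. The index $k$ is limited by the requirement that no node fall below $-1/2$. Specifically, let
\[
k=\min\Big\{\Big\lfloor\frac1{10h}\Big\rfloor,\Big\lfloor\frac L2\Big\rfloor\Big\},\qquad
r=\frac{2hL^2}{2k+1},\qquad
\theta=\frac{k\pi}L,\qquad
\theta_j=\frac{(j-\frac12)\pi}L,
\]
and let $Q$ consist of the points $x_j=r(\cos\theta-\cos\theta_j)$ for $j=1,\dots,L$.

\paragraph{The range.}
We have $x_j\ge-r\theta^2/2=-\pi^2k^2h/(2k+1)\ge-5kh\ge-1/2$. Also $|x_j|\le2r=4hL^2/(2k+1)$. If $k=\lfloor1/(10h)\rfloor$, then $2k+1\ge\max\{1,1/(10h)\}$, so $2r\le40gL^2\le R$. Otherwise $2k+1\ge L$, so $2r\le4hL\le R$, because $h$ equals $\sqrt g$ or $g$.

\paragraph{The weights.}
Put $d_j=|j-\frac12-k|\ge\frac12$. The concavity of $\sin$ on $[0,\pi]$, and the bound $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$, give
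\begin{equation}\label{eq:cos}
|\cos\theta-\cos\theta_j|=2\sin\frac{\theta_j+\theta}2\,\sin\frac{|\theta_j-\theta|}2\ge(\sin\theta_j+\sin\theta)\,\frac{d_j}L .
\end{equation}
Since $\sin\theta_j\ge1/L$ and $\sin\theta\ge2k/L$, this shows that $|x_j|\ge r(2k+1)d_j/L^2=2hd_j\ge h$.

Lagrange weights are unchanged by an affine change of variable. So $w_Q(x_j)$ is the value at $z=\cos\theta$ of the basis polynomial $T_L(z)/\big((z-\cos\theta_j)\,T_L'(\cos\theta_j)\big)$. Here $|T_L(\cos\theta)|=1$ and $|T_L'(\cos\theta_j)|=L/\sin\theta_j$. Using~\eqref{eq:cos} again,
\[
|w_Q(x_j)|=\frac{\sin\theta_j}{L\,|\cos\theta-\cos\theta_j|}\le\frac1{d_j}.
\]
Finally, since $\sum_{j\in\mathbb Z}(j-\frac12)^{-2}=\pi^2$,
\[
\sum_{j=1}^L\frac{|w_Q(x_j)|}{|x_j|}\le\frac1{2h}\sum_{j=1}^L\frac1{d_j^2}\le\frac{\pi^2}{2h}<\frac5h .\tag*{\qed}
\]

\end{document}
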